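\documentclass[12pt,fleqn,leqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{I}_d}
\newcommand{\LL}{\mathrm{L}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vertk}{\stackrel{\mathcal{D}}{\longrightarrow}}
\newcommand{\bewend}{\hspace*{2mm}\rule{3mm}{3mm}}

\begin{document}
\begin{center}
{\LARGE\sc A short proof of the null limit theorem for a test of
multinormality, with its garch version}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small {\bf Abstract.} Henze, Jim\'enez-Gamero and Meintanis test for
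multivariate normality by multiplying the empirical cosine transform of the
scaled residuals by their empirical moment generating function. Their main
theorem gives the Gaussian limit of the resulting process in an $L^2$-space with
weight $\exp(-\gamma\|t\|^2)$, $\gamma>1$. We derive this theorem, for every
dimension and every $\gamma>1$, from an exact identity, the strong law of large
numbers and the central limit theorem. The sample covariance matrix enters only
through a change of variables, and the proof needs neither an expansion of the
residuals nor extreme value theory. The same tools also shorten the proof of the
companion theorem for GARCH innovations.}

\medskip\noindent
AMS classification numbers: 62H15, 62E20, 60F17.

\section{Introduction}\label{sec_intro}
Let $X_1,X_2,\ldots$ be i.i.d.\ random vectors with a non-degenerate normal
distribution N$_d(\mu,\Sigma)$. For $n\ge d+1$, let $\overline X_n$ be the mean
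of the first $n$ of them, and put
\[
S_n=\frac1n\sum_{j=1}^n(X_j-\overline X_n)(X_j-\overline X_n)^\top,\qquad
Y_{n,j}=S_n^{-1/2}(X_j-\overline X_n).
\]
Starting from a characterization of normality due to Volkmer \cite{vo}, Henze,
Jim\'enez-Gamero and Meintanis \cite{hjm} based two tests on the process
\begin{equation}\label{un}
U_n(t)=\sqrt n\,\bigg(\frac1n\sum_{j=1}^n\cos(t^\top Y_{n,j})\cdot
\frac1n\sum_{j=1}^n\exp(t^\top Y_{n,j})-1\bigg),\quad t\in\RR^d.
\end{equation}
Their main result, Theorem 5.1 of \cite{hjm}, is the weak convergence of $U_n$
in a weighted $L^2$-space. Their Theorem 7.1 is its counterpart for GARCH
residuals. All numbered references to \cite{hjm}, and our comments on its proofs,
concern the arXiv version of June 2017.

The proof in \cite{hjm} expands each summand in \eqref{un} in $Y_{n,j}-X_j$, as
Henze and Wagner \cite{hw} did for the empirical characteristic function. Since
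the exponential function is unbounded, the remainder is hard to control. Five
auxiliary propositions are used, among them a Gumbel limit theorem for
$\max_j\|X_j\|$. Related tests based on the moment generating function have been
treated in the same way: \cite{hk} and \cite{hv} expand the residuals, and
\cite{hj} invokes the propositions of \cite{hjm}. For a survey, see \cite{eh}.
Recent work on standardized residuals by means of the Poincar\'e inequality
\cite{gpt} concerns univariate tests based on the characteristic function. We
know of no other proof of the theorems of \cite{hjm}.

Our proof rests on two observations. First, the product of the characteristic
function and the moment generating function of a centered normal law equals one
for every covariance matrix. Consequently, $S_n$ can be moved into the argument
of $U_n$ without leaving a correction term, and only its consistency is needed.
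Second, the empirical moment generating function obeys a strong law of large
numbers in a weighted supremum norm on all of $\RR^d$. It may therefore be
replaced by its limit when it occurs as a factor.

The idea of treating studentization as a transformation of the argument is not
ours. For the empirical characteristic function on compact sets, it goes back to
Murota and Takeuchi \cite{mt} and Cs\"org\H{o} \cite{cs}. The strong law for the
empirical moment generating function on compact sets is used in Section 6 of
\cite{hjm}. What we add is a way to use both on the whole space, where the
difficulty of the theorem lies.

Section \ref{sec_rep} derives the exact representation of $U_n$. Sections
\ref{sec_iid} and \ref{sec_garch} state the limit theorems for i.i.d.\ data and
for GARCH models, and Section \ref{sec_concl} concludes. The proofs of the
theorems, followed by the two auxiliary results they use, are in Section
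\ref{sec_app}.

We write $\|\cdot\|$ for the Euclidean norm of a vector and for the spectral norm
of a matrix, and $\top$ for transposition without complex conjugation. Matrix
square roots are symmetric and positive definite. For $f:\RR^d\to\mathbb C$ and
$\beta,\eta>0$, let
\[
\|f\|_\beta^2=\int_{\RR^d}|f(t)|^2\e^{-\beta\|t\|^2}\dd t,\qquad
[f]_\eta=\sup_{t\in\RR^d}|f(t)|\,\e^{-\eta\|t\|^2},
\]
and let $\LL_\beta$ be the Hilbert space with norm $\|\cdot\|_\beta$. All weak
limits lie in its subspace of real functions. Besides Slutsky's lemma and the
continuous mapping theorem, we use two classical facts about i.i.d.\ random
elements $Z_1,Z_2,\ldots$ (see \cite{lt}, Corollary 7.10 and Theorem 10.5).
\begin{itemize}
\item[(SLLN)] In a separable Banach space, $\BE\|Z_1\|<\infty$ implies that
$n^{-1}\sum_{j=1}^nZ_j\to\BE Z_1$ in norm, almost surely.
\item[(CLT)] In a separable real Hilbert space, $\BE Z_1=0$ and
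$\BE\|Z_1\|^2<\infty$ imply that $n^{-1/2}\sum_{j=1}^nZ_j$ converges in
distribution to a centered Gaussian element with the covariance of $Z_1$.
\end{itemize}

\section{An exact representation of $U_n$}\label{sec_rep}
Let $\eps,\eps_1,\eps_2,\ldots$ be i.i.d.\ with law N$_d(0,\Id)$. For
$z\in\mathbb C^d$ and $x\in\RR^d$, put
\[
g(z,x)=\exp\Big(z^\top x-\frac{z^\top z}{2}\Big),\quad
G_n(z)=\frac1n\sum_{j=1}^ng(z,\eps_j),\quad
\xi_n(z)=\sqrt n\,(G_n(z)-1).
\]
Thus $g$ is the generating function of the Hermite polynomials. The formula
$\BE\exp(z^\top\eps)=\exp(z^\top z/2)$ and its derivative give
\begin{equation}\label{mom}
\BE\,g(z,\eps)=1,\qquad \BE[g(z,\eps)\,\eps]=z,\qquad
\BE[g(z,\eps)g(z',\eps)]=\e^{z^\top z'}.
\end{equation}
In particular, $\BE|g(z,\eps)|^2=\exp(\|z\|^2)$. For $c\in\{1,\ii\}$ and
$\beta>1$, it follows that
\begin{equation}\label{bounded}
\BE\|\xi_n(c\,\cdot)\|_\beta^2\le\BE\|g(c\,\cdot,\eps)\|_\beta^2
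=\int_{\RR^d}\e^{(1-\beta)\|t\|^2}\dd t<\infty.
\end{equation}

\begin{prop}\label{rep}
Let $X_j=\mu+\Sigma^{1/2}\eps_j$, $\overline\eps_n=n^{-1}\sum_{j=1}^n\eps_j$,
$H_n=\Sigma^{1/2}S_n^{-1/2}$ and $u_n(s)=-(1+\ii)s^\top\overline\eps_n$. Then
$U_n(t)=V_n(H_nt)$, where
\begin{equation}\label{vn}
V_n(s)=\re\Big\{\e^{u_n(s)}G_n(s)\,\xi_n(\ii s)+\e^{u_n(s)}\,\xi_n(s)
+\sqrt n\,\big(\e^{u_n(s)}-1\big)\Big\}.
\end{equation}
\end{prop}

\noindent{\sc Proof}. With $s=H_nt$ we have
$t^\top Y_{n,j}=s^\top(\eps_j-\overline\eps_n)$. The factor $\exp(-\|s\|^2/2)$ in
$G_n(s)$ cancels the factor $\exp(\|s\|^2/2)$ in $G_n(\ii s)$, and hence
\[
U_n(t)=\sqrt n\,\re\big\{\e^{u_n(s)}G_n(s)G_n(\ii s)-1\big\}.
\]
The three terms in \eqref{vn} telescope to this expression. \bewend

\section{The null limit for i.i.d.\ data}\label{sec_iid}
The following result is Theorem 5.1 of \cite{hjm}.

\begin{thm}{\rm(}Weak limit of $U_n${\rm)}\label{main}\\
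Let $X_1,X_2,\ldots$ be i.i.d.\ with any non-degenerate $d$-variate normal law,
and let $\gamma>1$. Then $U_n\vertk W$ in $\LL_\gamma$, where $W$ is centered
Gaussian with covariance kernel
\[
C(s,t)=\e^{s^\top t}+\cosh(s^\top t)+2\cos(s^\top t)-s^\top t-4.
\]
\end{thm}

The limit laws of the two test statistics of \cite{hjm} follow by continuous
mapping.

\begin{cor}\label{cor}
In this setting, $\|U_n\|_\gamma^2\vertk\|W\|_\gamma^2$, and
$\int U_n(t)\e^{-\gamma\|t\|^2}\dd t$ has a centered normal limit with variance
$\iint C(s,t)\e^{-\gamma(\|s\|^2+\|t\|^2)}\dd s\dd t$.
\end{cor}

\begin{rem}\rm
The range of $\gamma$ cannot be enlarged, since $C(t,t)\exp(-\gamma\|t\|^2)$ is
not integrable if $\gamma\le1$.
\end{rem}

\begin{rem}\rm
Our argument also settles two points on which \cite{hjm} is brief. There,
affine invariance is used to reduce to $\Sigma=\Id$. The test statistics are
invariant, but the process $U_n$ undergoes a data-dependent orthogonal
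transformation of its argument. Proposition \ref{rep} covers every $\Sigma$
directly. Moreover, $n^{-1/2}$ times a product of two processes is discarded in
\cite{hjm} because each factor is tight in $\LL_\gamma$. This requires a further
argument, as $\LL_\gamma$ is not closed under multiplication. Here, one factor is
controlled in a supremum norm.
\end{rem}

\section{The null limit for GARCH innovations}\label{sec_garch}
Nothing in this section is needed for Theorem \ref{main}. Let $\eps_j$,
$j\in\mathbb Z$, be i.i.d.\ with law N$_d(0,\Id)$, and let $\mathcal F_j$ be the
$\sigma$-field generated by $\{\eps_u:u\le j\}$. Suppose that $(X_j)$ is strictly
stationary, adapted to $(\mathcal F_j)$, and satisfies
\[
X_j=\sigma_j(\theta_0)\eps_j,\qquad
\sigma_j(\theta)=\Sigma^{1/2}(X_{j-1},X_{j-2},\ldots;\theta),\qquad
\theta\in\Theta\subseteq\RR^v.
\]
Replacing the unobserved $X_u$, $u\le0$, by initial values turns $\sigma_j$ into
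$\widetilde\sigma_j$. Given an estimator $\widehat\theta_n$, let $U_n^G$ be the
process \eqref{un} with the residuals
$\widetilde\eps_{n,j}=\widetilde\sigma_j^{-1}(\widehat\theta_n)X_j$ in place of
$Y_{n,j}$. Write $\partial_k=\partial/\partial\theta_k$. The assumptions are those
of \cite{hjm}, with constants $K>0$ and $0<\varrho<1$.
\begin{itemize}
\item[(A.1)] $\tau_n:=\widehat\theta_n-\theta_0=O_\PP(n^{-1/2})$.
\item[(A.2)] Almost surely, $\|\sigma_j^{-1}(\theta)\|\le K$ and
$\|\widetilde\sigma_j^{-1}(\theta)\|\le K$ on $\Theta$.
\item[(A.3)] Almost surely,
$\|\sigma_j(\theta)-\widetilde\sigma_j(\theta)\|\le K\varrho^j$ on $\Theta$.
\item[(A.4)] $\BE\|X_1\|^\varsigma<\infty$ for some $\varsigma>0$.
\item[(A.5)] $\sigma_j(\theta)$ is twice continuously differentiable in $\theta$.
\item[(A.6)] There are a ball $\mathcal V$ around $\theta_0$ and $p,r>1$, $q>2$
with $1/p+1/r=2/q+1/r=1/2$ such that, for all $k$ and $\ell$, the suprema over
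$\mathcal V$ of
\[
\|\sigma_j^{-1}\partial_k\partial_\ell\sigma_j\|^p,\qquad
\|\sigma_j^{-1}\partial_k\sigma_j\|^q,\qquad
\|\sigma_j(\theta_0)\sigma_j^{-1}\|^r
\]
have finite expectations.
\end{itemize}
We have dropped from (A.4) a moment condition on $\sigma_j(\theta_0)$ that we do
not need. In \cite{hjm}, condition (A.6) is printed with sums over $k$ and $\ell$
inside the norms. The proof given there uses it for each partial derivative, and
we read it in that sense. The next result is Theorem 7.1 of \cite{hjm}, in which
$\gamma>1$ is implicit.

\begin{thm}{\rm(}Weak limit of $U_n^G${\rm)}\label{mainG}\\
If {\rm(A.1)--(A.6)} hold and $\gamma>1$, then $U_n^G\vertk W_G$ in $\LL_\gamma$,
where $W_G$ is centered Gaussian with covariance kernel
$C_G(s,t)=C(s,t)+s^\top t$.
\end{thm}

Corollary \ref{cor} carries over, with $U_n^G$, $W_G$ and $C_G$ in place of
$U_n$, $W$ and $C$.

\section{Concluding remarks}\label{sec_concl}
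In the i.i.d.\ case, the proof in \cite{hjm} computes the effect of estimating
$\Sigma$ on each of the two transforms and then finds that the effects cancel.
Proposition \ref{rep} shows that they need not be computed. This removes the
Gumbel limit, the integral bound, the remainder estimate and the two
linearizations of Propositions 10.1--10.5 of \cite{hjm}, together with the
expansion of $S_n^{-1/2}$. In the GARCH case the scaling varies with $j$, so an
expansion is still needed. A single one serves for both transforms, and the
estimator disappears from the limit because $1^2+\ii^2=0$.

\section{Appendix: Proofs and auxiliary results}\label{sec_app}
For random functions, write $f_n\approx\widetilde f_n$ if
$\|f_n-\widetilde f_n\|_\beta=o_\PP(1)$ for \emph{every} $\beta>1$. Clearly,
\begin{equation}\label{mult}
\|af\|_{\beta+2\eta}\le[a]_\eta\,\|f\|_\beta .
\end{equation}
Each number greater than one has the form $\beta+2\eta$ with $\beta>1$ and
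$\eta>0$. Thus \eqref{mult} gives the following rule.
\begin{itemize}
\item[(R)] If $[a_n-1]_\eta=o_\PP(1)$ for all $\eta>0$ and
$\|f_n\|_\beta=O_\PP(1)$ for all $\beta>1$, then $a_nf_n\approx f_n$.
\end{itemize}

\subsection{Proofs of the theorems}

\noindent{\sc Proof} of Theorem \ref{main}. We use Proposition \ref{rep} and begin
with $V_n$. Since $|\e^u-1-u|\le|u|^2\e^{|u|}$ for $u\in\mathbb C$, we have
\[
\big|\e^{u_n(s)}-1-u_n(s)\big|\le4\|\overline\eps_n\|^2\|s\|^2\e^{2\|s\|}
\qquad\text{if }\|\overline\eps_n\|\le1.
\]
As $\overline\eps_n=O_\PP(n^{-1/2})$, it follows that
$\sqrt n(\e^{u_n}-1)\approx\sqrt n\,u_n$ and that $[\e^{u_n}-1]_\eta=o_\PP(1)$
for all $\eta>0$. By Proposition \ref{slln} below, also
\[
[\e^{u_n}G_n-1]_{2\eta}\le[\e^{u_n}]_\eta\,[G_n-1]_\eta+[\e^{u_n}-1]_\eta=o_\PP(1).
\]
In view of \eqref{bounded}, rule (R) allows us to delete the factors
$\e^{u_n}G_n$ and $\e^{u_n}$ in \eqref{vn}. Hence
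\begin{equation}\label{lin}
V_n(s)\approx\re\big\{\xi_n(\ii s)+\xi_n(s)+\sqrt n\,u_n(s)\big\}
=\frac1{\sqrt n}\sum_{j=1}^n\big(h(s,\eps_j)-s^\top\eps_j\big),
\end{equation}
where $h(s,x)=g(s,x)+\frac12g(\ii s,x)+\frac12g(-\ii s,x)-2$.

From \eqref{mom} we obtain $\BE\,h(s,\eps)=0$, $\BE[h(s,\eps)\eps]=s$ and
\begin{equation}\label{cov}
\BE[h(s,\eps)h(t,\eps)]=\e^{s^\top t}+\cosh(s^\top t)+2\cos(s^\top t)-4.
\end{equation}
The summands in \eqref{lin} are therefore centered, with covariance kernel $C$.
Fix $\beta\in(1,\gamma)$. By \eqref{bounded}, their squared $\LL_\beta$-norms have
finite expectation. So the CLT and Slutsky's lemma give $V_n\vertk W$ in
$\LL_\beta$. Since $\LL_\beta$ embeds continuously in $\LL_\gamma$, the limit $W$
is also a centered Gaussian element of $\LL_\gamma$ with kernel $C$.

Finally, $S_n\to\Sigma$ and thus $H_n\to\Id$ almost surely, whence
$(V_n,H_n)\vertk(W,\Id)$. By Proposition \ref{comp} below, the map
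$(f,H)\mapsto f\circ H$ into $\LL_\gamma$ is continuous on an open set containing
$\LL_\beta\times\{\Id\}$. The continuous mapping theorem yields
$U_n=V_n\circ H_n\vertk W$ in $\LL_\gamma$. \bewend

\bigskip

\noindent{\sc Proof} of Theorem \ref{mainG}. Define $\widetilde G_n$ and
$\widetilde\xi_n$ like $G_n$ and $\xi_n$, with $\widetilde\eps_{n,j}$ in place of
$\eps_j$. As in Proposition \ref{rep},
\begin{equation}\label{ung}
U_n^G(t)=\re\big\{\widetilde G_n(t)\,\widetilde\xi_n(\ii t)+\widetilde\xi_n(t)\big\}.
\end{equation}
We shall show that
\begin{itemize}
\item[(a)] $[\widetilde G_n-1]_\eta=o_\PP(1)$ for all $\eta>0$;
\item[(b)] $\widetilde\xi_n(ct)\approx\xi_n(ct)-c^2\,t^\top Q_nt$ for
$c\in\{1,\ii\}$, with a matrix $Q_n=O_\PP(1)$ that does not depend on $c$.
\end{itemize}
By (a), (b) and \eqref{bounded}, rule (R) then deletes the factor
$\widetilde G_n$ in \eqref{ung}. The two terms involving $Q_n$ cancel, so that
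$U_n^G\approx n^{-1/2}\sum_{j=1}^nh(\cdot,\eps_j)$. The CLT and \eqref{cov} give
the theorem.

\medskip
\noindent\underline{The residuals}. This step follows \cite{hjm}. Let
$\eps_j(\theta)=\sigma_j^{-1}(\theta)X_j$ and
$A_{jk}(\theta)=\sigma_j^{-1}(\theta)\partial_k\sigma_j(\theta)$. As functions of
$\theta$,
\[
\partial_k\eps_j=-A_{jk}\eps_j,\qquad
\partial_k\partial_\ell\eps_j=\big(A_{jk}A_{j\ell}+A_{j\ell}A_{jk}
-\sigma_j^{-1}\partial_k\partial_\ell\sigma_j\big)\eps_j .
\]
From now on, $A_{jk}$ and $\eps_j$ without an argument are the values at
$\theta_0$. The symmetry of $\sigma_j$ gives
$\|\eps_j(\theta)\|\le\|\sigma_j(\theta_0)\sigma_j^{-1}(\theta)\|\,\|\eps_j\|$. By
(A.6) and H\"older's inequality, the identically distributed variables
$D_j=\sum_{k,\ell}\sup_{\mathcal V}\|\partial_k\partial_\ell\eps_j(\theta)\|$ thus
have finite mean. Define $\Delta_{n,j}$ and $\rho_{n,j}$ by
\[
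\Delta_{n,j}=\widetilde\eps_{n,j}-\eps_j
=-\sum_{k=1}^v\tau_{n,k}A_{jk}\eps_j+\rho_{n,j}.
\]
If $\widehat\theta_n\in\mathcal V$, which has probability tending to one, then
Taylor's formula, (A.2), (A.3) and the identity
$\widetilde\sigma_j^{-1}-\sigma_j^{-1}
=\widetilde\sigma_j^{-1}(\sigma_j-\widetilde\sigma_j)\sigma_j^{-1}$ give
\[
\|\rho_{n,j}\|\le\|\tau_n\|^2D_j+K^3\varrho^j\|X_j\|.
\]
We may take $\varsigma\le1$ in (A.4). Then
$\BE(\sum_{j\ge1}\varrho^j\|X_j\|)^\varsigma
\le\BE\|X_1\|^\varsigma\sum_{j\ge1}\varrho^{j\varsigma}<\infty$, so (A.1) yields
$\sum_{j=1}^n\|\rho_{n,j}\|=O_\PP(1)$. Since $A_{jk}$ is independent of $\eps_j$,
we also have $\BE\|A_{jk}\eps_j\|^2<\infty$, and therefore
\[
L_n:=\sum_{j=1}^n\big(\|\rho_{n,j}\|+\|\Delta_{n,j}\|^2\big)=O_\PP(1).
\]
Put $\kappa_n(t)=\exp\{(2+L_n^{1/2})\|t\|\}$. Then $[\kappa_n]_\eta=O_\PP(1)$ for
all $\eta>0$. Because $\|\Delta_{n,j}\|\le L_n^{1/2}$, we have, for
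$c\in\{1,\ii\}$,
\begin{align}
\big|\e^{ct^\top\Delta_{n,j}}-1\big|&\le\kappa_n(t)\,\|\Delta_{n,j}\|,\label{e1}\\
\Big|\e^{ct^\top\Delta_{n,j}}-1+c\sum_{k=1}^v\tau_{n,k}\,t^\top A_{jk}\eps_j\Big|
&\le\kappa_n(t)\big(\|\rho_{n,j}\|+\|\Delta_{n,j}\|^2\big).\label{e2}
\end{align}
We apply these bounds through the identity
$g(z,\widetilde\eps_{n,j})=g(z,\eps_j)\exp(z^\top\Delta_{n,j})$. We also use that
identically distributed $N_j\ge0$ with finite mean satisfy
$\max_{j\le n}N_j=o_\PP(n)$, since $n\PP(N_1>\delta n)\to0$ for each $\delta>0$.

\medskip
\noindent\underline{Proof of (a)}. The variables $N_j=[g(\cdot,\eps_j)]_\eta$ have
finite mean by Proposition \ref{slln}. By \eqref{e1} and the Cauchy--Schwarz
inequality,
\[
[\widetilde G_n-G_n]_{2\eta}
\le\frac{[\kappa_n]_\eta}{n}\sum_{j=1}^nN_j\|\Delta_{n,j}\|
\le[\kappa_n]_\eta\bigg(\frac1n\sum_{j=1}^nN_j\cdot
\frac{\max_{j\le n}N_j}{n}\cdot L_n\bigg)^{1/2}.
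\]
The right-hand side is $o_\PP(1)$, and Proposition \ref{slln} gives (a).

\medskip
\noindent\underline{Proof of (b)}. By \eqref{e2} and \eqref{mult}, the difference
$\widetilde\xi_n(ct)-\xi_n(ct)$ equals
\begin{equation}\label{first}
-c\sum_{k=1}^v\sqrt n\,\tau_{n,k}\cdot\frac1n\sum_{j=1}^n
t^\top A_{jk}\,\eps_j\,g(ct,\eps_j),
\end{equation}
up to an error whose norm in $\LL_{\beta+2\eta}$ is at most
\[
[\kappa_n]_\eta\,L_n\,n^{-1/2}\max_{j\le n}\|g(c\,\cdot,\eps_j)\|_\beta .
\]
For $\beta>1$, this is $o_\PP(1)$ by \eqref{bounded}. Next, fix $k$ and put
$m_j(t)=t^\top A_{jk}(\eps_jg(ct,\eps_j)-ct)$. Since $A_{jk}$ is
$\mathcal F_{j-1}$-measurable, \eqref{mom} shows that the $m_j(t)$ are martingale
differences. Direct calculation gives
$\BE\|\eps\,g(ct,\eps)\|^2\le(d+4\|t\|^2)\exp(\|t\|^2)$, and thus
\[
\BE\Big\|\frac1n\sum_{j=1}^nm_j\Big\|_\beta^2\le\frac{\BE\|A_{1k}\|^2}{n}
\int_{\RR^d}\|t\|^2(d+4\|t\|^2)\,\e^{(1-\beta)\|t\|^2}\dd t\longrightarrow0.
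\]
Hence we may replace $\eps_jg(ct,\eps_j)$ by $ct$ in \eqref{first}. This proves
(b), with $Q_n=\sum_k\sqrt n\,\tau_{n,k}\,n^{-1}\sum_{j=1}^nA_{jk}=O_\PP(1)$.
\bewend

\subsection{Two auxiliary results}

\begin{prop}\label{slln}
For each $\eta>0$, we have $\BE[g(\cdot,\eps)]_\eta<\infty$ and
$[G_n-1]_\eta\to0$ almost surely.
\end{prop}

\noindent{\sc Proof}. The functions $t\mapsto g(t,\eps_j)\exp(-\eta\|t\|^2)$ are
i.i.d.\ elements of the separable Banach space of continuous functions on $\RR^d$
that vanish at infinity. Maximizing the exponent over $t$ shows that their norms
are
\[
[g(\cdot,\eps_j)]_\eta=\exp\Big(\frac{\|\eps_j\|^2}{2+4\eta}\Big),
\]
which have finite mean because $2+4\eta>2$. By \eqref{mom}, the mean function is
$\exp(-\eta\|t\|^2)$, and the SLLN applies. \bewend

\begin{prop}\label{comp}
Let $0<\beta<\gamma$, and let $\mathcal U$ be the open set of invertible
$d\times d$-matrices $H$ with $\beta\|H\|^2<\gamma$. Then $(f,H)\mapsto f\circ H$
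is continuous from $\LL_\beta\times\mathcal U$ to $\LL_\gamma$.
\end{prop}

\noindent{\sc Proof}. The argument is the usual one for the continuity of
translations in $L^2$. Since $\gamma\|t\|^2\ge\beta\|Ht\|^2$, the substitution
$s=Ht$ gives $\|f\circ H\|_\gamma\le|\det H|^{-1/2}\|f\|_\beta$. Let
$(f_n,H_n)\to(f,H)$. If $\phi$ is bounded and continuous, then
$\phi\circ H_n\to\phi\circ H$ in $\LL_\gamma$ by dominated convergence, so that
\[
\limsup_{n\to\infty}\|f_n\circ H_n-f\circ H\|_\gamma
\le2\,|\det H|^{-1/2}\|f-\phi\|_\beta .
\]
Such $\phi$ are dense in $\LL_\beta$. \bewend

\end{document}
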